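\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm L}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\M}{\mathrm M}
\newcommand{\C}{\mathrm C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}

\title{On vertex and edge stabilisers in symmetric graphs\\ of prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p\ge5$ other than $7$ and $13$ we find, up to conjugacy, all groups acting symmetrically with finite stabilisers on the tree of valency $p$. Equivalently, we classify the finite, primitive amalgams of degree $(p,2)$, and we obtain a formula for their number. The case $p=5$ is Morgan's list of $25$ amalgams. For $p=7$ and $p=13$ we classify the amalgams with trivial edge kernel.
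\end{abstract}

\section{Introduction}

Let $p\ge5$ be a prime and let $\Gamma$ be the tree of valency $p$. A group $G\le\Aut(\Gamma)$ is \emph{symmetric} if it is transitive on arcs, and \emph{locally finite} if its vertex stabilisers are finite. The \emph{core} $H$ of such a group is the subgroup generated by the elements of order $p$ that fix a vertex. Let $N$ be the normaliser of $H$ in $\Aut(\Gamma)$, put $\Omega=N/H$, and let $\Omega^+$ be the subgroup of index two preserving the two parts of $\Gamma$. For an edge $e=\{x,y\}$ we have $H=H_x*_{H_{xy}}H_y$, so $H$ is described by three finite groups.

In Table~\ref{tab}, $T$ is a simple transitive group of degree $p$ with point stabiliser $T_0$, its normaliser in $\mathrm{Sym}(p)$ is $A$, and $a=|A:T|$. In rows 4--10,
\begin{equation}\label{eq:lin}
p=\frac{q^n-1}{q-1},\qquad q=r^f\ (r\text{ prime}),\qquad f=n^k,
\end{equation}
and $H_x$, $H_y$ are parabolic subgroups of the simple group $\Sigma$ named there; they are specified in Section~\ref{sec:pre}.

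\begin{thm}\label{thm:main}
Let $p\ge5$ be a prime with $p\ne7,13$, and let $G\le\Aut(\Gamma)$ be locally finite and symmetric. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] The core of $G$ appears in Table~\ref{tab}.
\item[(ii)] $p=2^n-1$, and the amalgam of $G$ is the locally projective amalgam of $\mathrm O^+_{2n}(2)$ or, when $p=31$, of $\mathrm J_4$ or the Baby Monster.
\end{itemize}
Every entry occurs. For each core $H$ in the table, $\Omega$ is the group listed, and $G\mapsto G/H$ induces a bijection from the conjugacy classes of groups with core $H$ to the conjugacy classes of subgroups of $\Omega$ not contained in $\Omega^+$. The last column gives the number of these classes.
\end{thm}

In the table $u(m)=\sum_{d\mid m}\gcd(2,d)$, and $w$ is the multiplicative function with
\[
w(2^j)=3j^2-2j+3\quad(j\ge1),\qquad w(\ell^j)=(j+1)^2\quad(\ell\text{ an odd prime}).
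\]

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l|l|l}
\hline\hline
&Core&Conditions&$\Omega$&Number\\ \hline\hline
1&$(T\times T_0,\ T_0\times T;\ T_0\times T_0)$&any $T$&$\C_a\wr\C_2$&$w(a)$\\
2&$(T,T;T_0)$, untwisted&$T$ non-abelian&$\C_a\times\C_2$&$u(a)$\\
3&$(T,T;T_0)$, twisted&$T=\PSL_2(11),\M_{11},\M_{23}$&$\C_2$&$1$\\
&&$T=\Alt(7)$&$\C_2\times\C_2$&$3$\\ \hline
4&$\PSL_3(q)$&$n=2$&$\Out(\Sigma)$&$4k+2$\\
5&$\Sp_4(q)$&$n=2$&$\Out(\Sigma)$&$1$\\
6&$\PSL_{n+1}(q)$&$n\ge3$, $q>2$&$\Out(\Sigma)$&$(k+1)u(\gcd(n+1,q-1))$\\
7&$\PSL_{n+1}(2)$&$n\ge5$, $q=2$&$\C_2\times\C_2$&$3$\\
8&$\PSL_{2n-1}(q)$&$n\ge3$&$\Out(\Sigma)$&$(k+1)u(\gcd(2n-1,q-1))$\\
9&$\mathrm P\Omega^+_{2n}(q)$&$n\ge5$, $q>2$&$\Out(\Sigma)$&$(k+1)u(\gcd(4,q-1))$\\
10&$\mathrm F_4(q)$&$n=3$, $q$ even&$\Out(\Sigma)$&$k+1$\\ \hline
\end{tabular}
\caption{The cores. Rows 4--10 assume $p\neq 7,13$.}\label{tab}
\end{table}

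A finite amalgam $(A_1,A_2;B)$ has \emph{degree} $(|A_1:B|,|A_2:B|)$. It is \emph{primitive} if no non-trivial subgroup of $B$ is normal in both $A_1$ and $A_2$. The map $G\mapsto(G_x,G_e;G_{xy})$ identifies conjugacy classes of locally finite symmetric groups on $\Gamma$ with isomorphism classes of finite, primitive amalgams of degree $(p,2)$. So Theorem~\ref{thm:main} classifies these amalgams, and we can count them.

\begin{thm}\label{thm:count}
For a prime $p\ge5$ with $p\ne7,13$, the number of isomorphism classes of finite, primitive amalgams of degree $(p,2)$ is
\[
\nu(p)=w(p-1)+\delta(p)+\sum\lambda(n,q),
\]
the sum being over the solutions of \eqref{eq:lin} with $n\ge2$. Here $\delta(5)=0$, $\delta(11)=13$, $\delta(23)=10$, $\delta(31)=9$, and $\delta(p)=7$ otherwise. Further, $\lambda(2,q)=3k^2+4k+7$ and $\lambda(n,2)=7$. For $n\ge3$ and $q>2$,
\[
\lambda(n,q)=(k+1)\bigl(k+2+u(\gcd(n+1,q-1))+u(\gcd(2n-1,q-1))+\chi\bigr),
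\]
where $\chi=u(\gcd(4,q-1))$ if $n\ge5$, $\chi=1$ if $n=3$ and $q$ is even, and $\chi=0$ otherwise.
\end{thm}

Some values are
\[
\begin{array}{c|cccccccccc}
p&5&11&17&19&23&29&31&37&73&127\\ \hline
\nu(p)&25&29&77&43&26&51&88&106&235&158
\end{array}
\]
Passing to the universal cover gives the following.

\begin{cor}
Let a group $G$ act faithfully and symmetrically, with finite stabilisers, on a connected graph of prime valency $p\ge5$, $p\ne7,13$. Then $G$ is a completion of one of these $\nu(p)$ amalgams, whose members are its vertex, edge and arc stabilisers.
\end{cor}

For the two excluded primes our result is partial. The \emph{edge kernel} $G_{xy}^{[1]}$ is the subgroup fixing all neighbours of $x$ and of $y$.

\begin{thm}\label{thm:triv}
For every prime $p\ge5$, the groups with trivial edge kernel are those whose core is in rows 1--3. There are $28$ conjugacy classes of them for $p=7$ and $53$ for $p=13$.
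\end{thm}

We do not classify the remaining amalgams for $p=7$ and $13$. They have non-trivial edge kernel and local action $\PSL_3(2)$ or $\PSL_3(3)$. For $p=7$ those that are not $3$-arc-transitive are in \cite{IS}.

The amalgams of degree $(3,2)$ were found by Djokovi\'c and Miller \cite{DM}, and those of degree $(5,2)$ by Morgan \cite{Mo}, using work of Weiss and of Zhou and Feng. For larger primes, earlier work mainly concerns the vertex stabiliser alone. See \cite{GLH} for valency seven, \cite{GHX} for soluble stabilisers, and \cite[Section~2]{LL} for a list covering the non-projective local actions. In the projective case the vertex stabilisers are described by theorems of Weiss \cite{W2} and Trofimov \cite{Tr}. The examples of Lie type, and the vertex stabilisers of row 7, are known from that work. Ivanov and Shpectorov \cite{IS} used Trofimov's theorem to classify the amalgams of collineation type over $\F_2$, and part (ii) of Theorem~\ref{thm:main} is theirs. Rows 4 and 5 rest on \cite{W2,DS}.

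Our contribution is to determine the amalgams themselves up to isomorphism. The main work is to prove the uniqueness of the cores in rows 6--10 and to find their normalisers. We depend on the classification of the finite simple groups through the quoted results.

We write $\Delta(v)$ for the set of neighbours of $v$, and $G_v^{[i]}$ for the subgroup fixing all vertices within distance $i$ of $v$. The largest integer for which $G$ is transitive on $s$-arcs is denoted $s$. Section~\ref{sec:pre} introduces cores and states the results we quote. Sections~\ref{sec:triv}--\ref{sec:exc} identify the core, Section~\ref{sec:norm} computes $\Omega$ and counts its subgroups, and Section~\ref{sec:proofs} assembles the proofs.

\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is locally finite and symmetric on $\Gamma$. Since $G$ is virtually free, its amalgam also occurs on a finite graph, so theorems stated for finite graphs apply. Put $K_v=G_v^{[1]}$ and $Z=K_x\cap K_y$. By connectedness, a subgroup of $G_{xy}$ is trivial if it is normalised by $G_e$ and by a subgroup of $G_x$ transitive on $\Delta(x)$.

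An element of order $p$ that fixes an edge fixes all adjacent edges, so $p\nmid|G_{xy}|$. Let $X$ and $Y$ be generated by the elements of order $p$ in $G_x$ and $G_y$ respectively, and put $X_0=X\cap G_{xy}$ and $Y_0=Y\cap G_{xy}$. A normal subgroup of $G_x$ not contained in $K_x$ is transitive on $\Delta(x)$, and therefore contains $X$.

\begin{lem}\label{lem:core}
We have $H_{xy}=X_0Y_0$, $H_x=XH_{xy}$ and $H_y=YH_{xy}$. The group $N$ is locally finite and symmetric with core $H$, and $N_{xy}$ is the group of automorphisms of $H$ normalising $H_x$ and $H_y$. The conjugacy classes of locally finite symmetric groups with core $H$ correspond to the conjugacy classes of subgroups of $\Omega$ not contained in $\Omega^+$.
\end{lem}

\begin{proof}
Put $B=X_0Y_0$. Both $XB$ and $YB$ meet $G_{xy}$ in $B$. By the normal form theorem, $\langle X,Y\rangle=XB*_BYB$ with the stated stabilisers. This group is edge-transitive, so it is $H$.

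Each conjugate of $X$ or $Y$ fixes a unique vertex, so $H$ has trivial centraliser in $\Aut(\Gamma)$. Hence $N_{xy}$ embeds in $\Aut(H_x)\times\Aut(H_y)$ and is finite. Conversely, an automorphism of $H$ normalising $H_x$ and $H_y$ acts on the coset tree $\Gamma$. Since $p\nmid|N_x:H_x|$, every symmetric group between $H$ and $N$ has core $H$. Finally, an element conjugating one group with core $H$ to another lies in $N$.
\end{proof}

Let $L$ be the group induced by $G_x$ on $\Delta(x)$ and let $T$ be its socle, so that $T\le L\le A$ and $X$ induces $T$. A subscript $0$ on $T$, $L$ or $A$ denotes a point stabiliser. The classification of transitive groups of prime degree (see \cite[Section~2]{LL}) gives three cases.
\begin{itemize}
\item $T=\C_p$, and $a=p-1$.
\item $T=\Alt(p)$ with $p\ge7$ and $a=2$; or $T$ is $\PSL_2(11)$ or $\M_{11}$ ($p=11$) or $\M_{23}$ ($p=23$), and $a=1$. Here $L_0$ is almost simple.
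\item $T$ is \emph{linear}: $T=\SL(V)$ acts on the points of $V=\F_q^n$. Here \eqref{eq:lin} holds, $n$ is prime, $\gcd(n,q-1)=1$ and $A=T\rtimes\C_f$. This case includes $\Alt(5)=\SL_2(4)$.
\end{itemize}
In the linear case put $m=n-1$. Then $T_0=U\rtimes D$, where $U=\mathrm{Hom}(V/y,y)$ is the group of transvections with centre $y$, and $D\cong\GL_m(q)$ is the stabiliser of a hyperplane complementary to $y$. The group $D$ acts on $U$ as $\GL(U)$. Also $U=O_r(L_0)$ is self-centralising and is the only minimal normal subgroup of $L_0$. The Schur multiplier of $T$ is trivial, except that it has order two for $\SL_2(4)$ and $\SL_3(2)$. We write $U_x$ and $U_y$ for the copies of $U$ acting on $\Delta(x)$ and $\Delta(y)$.

In any case, if $T$ is non-abelian then $X$ is perfect. Indeed, $p$ divides $|X'|$, $p^2$ does not divide $|X|$, and $X$ is generated by elements of order $p$.

\begin{thm}[Gardiner \cite{Ga}, Weiss \cite{W1}]\label{thm:TW}
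The order of $Z$ is a prime power. If $T=\C_p$ then $Z=1$.
\end{thm}

\begin{lem}\label{lem:basic}
Suppose that $Z\ne1$. Then $T$ is linear and $Z$ is an $r$-group. Put $Q_v=O_r(K_v)=O_r(G_v)$ and $S=Q_xQ_y$. Then the following hold.
\begin{itemize}
\item[(i)] $Q_x\cap Q_y=Z$, $Q_x/Z\cong U_y$, $Q_y/Z\cong U_x$, and $G_{xy}/S$ acts faithfully on $S/Z$.
\item[(ii)] $C_{G_x}(Q_x)\le Q_x$.
\item[(iii)] $XQ_x/Q_x\cong T$. This group centralises $K_x/Q_x$, and its subgroup $U$ is $S/Q_x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r$ be the prime dividing $|Z|$, so that $Z\le Q_x$. Equality would make $Z$ normal in $G_x$ and $G_e$. So $Q_x$ induces a non-trivial normal $r$-subgroup of the stabiliser of $x$ on $\Delta(y)$. Thus $T$ is linear of characteristic $r$, and $Q_x$ induces $U_y$. As $U$ is self-centralising, (i) follows.

The group $C_{G_x}(Q_x)$ centralises $Z$, so it is intransitive on $\Delta(x)$ and lies in $K_x$. It induces a subgroup of $U_y$ on $\Delta(y)$, so it is an $r$-group. This gives (ii).

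Since $[K_x,Q_y]\le K_x\cap Q_y\le Q_x$, the centraliser of $K_x/Q_x$ in $G_x$ contains $Q_y$, and hence $X$. So $XQ_x/Q_x$ is a perfect central extension of $T$ with no non-trivial normal $r$-subgroup. It is therefore $T$. Finally, $U=[U,T_0]$ gives $Q_y\le[Q_y,X_0]Z\le XQ_x$.
\end{proof}

We now specify the amalgams in rows 4--10. Each $\Sigma$ acts on a bipartite graph of valency $p$, whose vertices are the maximal parabolic subgroups of two classes. These are the stabilisers of:
\begin{itemize}
\item points and lines, in rows 4 and 5;
\item points and hyperplanes, in rows 6 and 7;
\item subspaces of dimensions $n-1$ and $n$, in row 8;
\item maximal totally singular subspaces of the two families, in row 9;
\item the objects belonging to the two middle nodes of the diagram, in row 10.
\end{itemize}
In each case $\Aut(\Sigma)$ acts symmetrically, and this action lifts to $\Gamma$. The core of the lift is the lift of $\Sigma$, because the two Levi factors $\SL_n(q)$ involve all the simple roots between them. (The simple root subgroups generate the unipotent group, as $q\ge4$ in rows 5 and 10.)

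\begin{thm}[Weiss \cite{W2}; Delgado and Stellmacher {\cite[Theorem~A]{DS}}]\label{thm:rank2}
Let $q\ge4$ be even. Let $J$ be a locally finite symmetric group on the tree of valency $q+1$, with local action between $\SL_2(q)$ and $\mathrm P\GaL_2(q)$ and with non-trivial edge kernel. Then $(J_x,J_y;J_{xy})$ is isomorphic to the point-line amalgam of a type-preserving group between $\Sigma$ and $\Aut(\Sigma)$, where $\Sigma=\PSL_3(q)$ or $\Sp_4(q)$.
\end{thm}

In the language of \cite{DS}, the argument of Lemma~\ref{lem:basic} shows that $J_x$ and $J_y$ form a weak $BN$-pair. The $\mathrm G_2(q)$ amalgam is excluded because $J_x\cong J_y$.

When $q=2$ and $n\ge5$, we say that $G$ has \emph{collineation type} if $U_x\cong U_y$ as $G_{xy}$-modules. Equivalently, $[t,G_e]\le O_2(G_{xy})$ for some $t\in G_e\setminus G_{xy}$, which is the condition used in \cite{IS}.

\begin{thm}[Ivanov and Shpectorov \cite{IS}]\label{thm:IS}
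Let $T=\SL_n(2)$ with $n\ge5$. The amalgams of collineation type with $Z\ne1$ are the one in $\mathrm O^+_{2n}(2)$ and, for $n=5$, two more, in $\mathrm J_4$ and in the Baby Monster.
\end{thm}

\begin{thm}[Trofimov \cite{Tr}]\label{thm:Tr}
Let $T=\SL_n(q)$ with $n\ge3$ and $p\ne7,13$. If $G_x^{[2]}\ne1$, then one of the following holds:
\begin{itemize}
\item[(i)] $q=2$ and $G$ has collineation type;
\item[(ii)] $q=2$, $s=2$ and $|O_2(G_x)|=2^{n+1}$;
\item[(iii)] $n=3$, $q$ is even, $s=3$ and $|O_2(G_x)|=q^{20}$.
\end{itemize}
\end{thm}

We also need two facts about modules. The first is part of \cite[Theorem~2]{MS}, and the second is in \cite{Be,JP}.

\begin{lem}\label{lem:mod}
Let $E=\F_q^d$, where $d\ge3$ and $(d,q)\ne(3,2),(4,2)$.
\begin{itemize}
\item[(i)] Let $M$ be a non-trivial irreducible $\F_r\SL(E)$-module. If $|M:C_M(R)|\le|R|$ for some elementary abelian $r$-subgroup $R\ne1$, then $M$ is $E$, $\Lambda^2E$ or the dual of one of these.
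\item[(ii)] These modules satisfy $H^1(\SL(E),M)=0$.
\end{itemize}
Moreover $H^1(\SL_4(2),M)=0$ for the natural module $M$ and its dual.
\end{lem}

\section{The case $G_{xy}^{[1]}=1$}\label{sec:triv}

In this section $Z=1$, and $p=7,13$ are allowed. Then $[K_x,K_y]=1$, and $K_x$ acts faithfully on $\Delta(y)$ as a normal subgroup of a copy of $L_0$.

\begin{lem}\label{lem:prod}
If $T=\C_p$ or $K_x\ne1$, then $H$ is in row 1.
\end{lem}

\begin{proof}
If $K_x\ne1$, then $K_y$ acts non-trivially on $\Delta(x)$, so the normal subgroup $C_{G_x}(K_x)$ contains $X$. Thus $X$ centralises $K_x$ in either case. If $T=\C_p$, then $X$ is abelian, so it has order $p$ and $H=\C_p*\C_p$.

Let $T$ be non-abelian. Then $X$ is a perfect central extension of $T$. If $X\cap K_x\ne1$, it is isomorphic to an abelian normal subgroup of $L_0$. Then $T$ is linear and $X\cap K_x\cong U$, which is too large for the Schur multiplier. Hence $X\cong T$.

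The group induced by $X_0$ on $\Delta(y)$ is normal in $L_0$ and centralises the non-trivial normal subgroup induced by $K_x$. So it is trivial, or $T$ is linear and it equals $U_y$. The latter is impossible, as $T_0/T_0'$ has order $q-1$ or $2$. Thus $X_0\le K_y$, and likewise $Y_0\le K_x$. By Lemma~\ref{lem:core}, $H_x=X\times Y_0$, $H_y=X_0\times Y$ and $H_{xy}=X_0\times Y_0$.
\end{proof}

\begin{lem}\label{lem:faith}
If $T$ is non-abelian and $K_x=1$, then $H$ is in row 2 or row 3.
\end{lem}

\begin{proof}
Here $G_x=L$, and $X_0=T_0$ is characteristic in $G_{xy}=L_0$. (In the linear case $T_0=O^n(L_0)$.) So $Y_0=X_0$, and the amalgam of $H$ has type $(T,T;T_0)$. The automorphisms of $T_0$ that extend to $T$ form the group $A_0$. By Goldschmidt's lemma \cite[(2.7)]{Go}, the amalgams of this type correspond to the double cosets of $A_0$ in $\Aut(T_0)$.

Let $T$ be linear. Then $H^1(D,U)=0$: use the centre of $D$ if $q>2$, a subgroup of order three if $(m,q)=(2,2)$, and Lemma~\ref{lem:mod} otherwise. The normaliser of $D$ in $\Aut(U)$ is $\GaL_m(q)$. Hence $\Aut(T_0)=A_0$. The same equality holds for $T=\Alt(p)$ with $p>7$.

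In the remaining cases $T_0$ is $\Alt(6)$, $\Alt(5)$, $\M_{10}$ or $\M_{22}$, and $|\Aut(T_0):A_0|=2$. The trivial double coset gives the \emph{untwisted} amalgam, and the other gives the \emph{twisted} one.
\end{proof}

\section{The case $G_{xy}^{[1]}\ne1$ and $G_x^{[2]}=1$}\label{sec:gen}

In this section $n\ge3$, $p\ne7,13$, $Z\ne1$ and $G_x^{[2]}=1$, and $G$ does not have collineation type. Either $m\ge4$, or $m=2$ and $q\ge5$, so $\SL_m(q)$ is perfect. The proofs use only $G_x$, $G_y$ and an automorphism of $\Gamma$ interchanging them. They therefore apply equally to a core satisfying the same hypotheses.

Write $Q=Q_x$ and identify $XQ/Q$ with $T$. The three modules in the next lemma occur in Trofimov's description. We include a proof because we need their exact form.

\begin{lem}\label{lem:Q}
The group $Q$ is elementary abelian, and $C_Q(U)=Z$. As an $\F_rT$-module, $Q$ is one of
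\[
\text{\rm(a) }V;\qquad\text{\rm(b) }\Lambda^2V^*,\text{ with }n\ge5\text{ and }q>2;\qquad\text{\rm(c) }(V^*)^{\oplus m}.
\]
\end{lem}

\begin{proof}
Since $G_x^{[2]}=1$, the $G_x$-conjugates of $Z$ intersect trivially. So $Q$ embeds in a direct power of $U$. By symmetry $Q_y$ is abelian too, so $Z\le C_Q(Q_y)$. Now $Q/Z$ is irreducible under $G_{xy}$, and $Q_y$ does not centralise $Q$ by Lemma~\ref{lem:basic}(ii). Hence $C_Q(U)=Z$, and so $C_Q(T)=1$.

Let $Q_1\le Q$ be a minimal normal subgroup of $G_x$. Then $Q_1\not\le Z$, so $Q=Q_1Z$. It follows that $[Q,T]\le Q_1$ and $|Q_1:C_{Q_1}(U)|=q^m=|U|$. By Clifford's theorem and Lemma~\ref{lem:mod}(i), $Q_1$ is a direct sum of copies of one of $V$, $V^*$, $\Lambda^2V^*$, $\Lambda^2V$. (Each of these modules is invariant under $A$.) The fixed spaces of $U$ in them have $\F_q$-codimensions $m$, $1$, $m$ and $\binom m2$. For $n=3$ the last two modules are the first two, and for $n\ge5$ we have $\binom m2>m$. So $Q_1$ is $V$, $\Lambda^2V^*$ or $(V^*)^{\oplus m}$. Since $H^1(T,Q_1)=0$ and $C_Q(T)=1$, we get $Q=Q_1$.

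If $q=2$ and $Q=\Lambda^2V^*$, then $G_x/Q=T$ and $Q/Z\cong(V/y)^*\cong U_x$. This is the collineation type, which we have excluded.
\end{proof}

In particular $Q=[Q,X]\le X$ and $X/Q=T$. By Lemma~\ref{lem:basic}(ii), $G_x/Q$ embeds in
\[
\Lambda=(T\times\GL_c(q))\rtimes\C_f\le\Aut(Q),
\]
where $c=1$ in (a) and (b), and $c=m$ in (c).

\begin{lem}\label{lem:split}
The group $G_x$ splits over $Q$.
\end{lem}

\begin{proof}
Say that $J\le T$ \emph{lifts} if some subgroup of $X$ maps isomorphically onto $J$. We claim that if $J\le D$ lifts, then so does $UJ$.

In each of the three modules, a decomposition of $V$ into $y$ and a hyperplane gives a complement to $Z$ in $Q$. This complement is invariant under the stabiliser in $\Lambda$ of the decomposition. So $Z$ has a $D$-invariant complement $R_x$ in $Q$. By symmetry, $Z$ has a complement $R_y$ in $Q_y$ with $G_{xy}=Q\,N_{G_{xy}}(R_y)$. An element of $Q$ normalising $R_y$ centralises it, because $[Q,Q_y]\le Z$. So $N_Q(R_y)=Z$.

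Let $\widehat D$ be the preimage of $D$ in $N_{X_0}(R_y)$. Then $\widehat D\cap Q=Z$, and the full preimage of $D$ in $X$ is $R_x\rtimes\widehat D$. Projecting a lift of $J$ along $R_x$ gives a lift $\widehat J\le\widehat D$. Then $R_y\widehat J$ is a lift of $UJ$, which proves the claim.

By transitivity, the claim holds for every point and every complementary hyperplane. Fix a basis $v_1,\dots,v_n$ of $V$. Let $J_i$ be the group that is unitriangular on $\langle v_i,\dots,v_n\rangle$ and fixes $v_1,\dots,v_{i-1}$. Then $J_{i+1}$ fixes $v_i$ and the hyperplane spanned by the other basis vectors. Also $J_i$ is generated by $J_{i+1}$ and transvections with centre $\langle v_i\rangle$. Starting from $J_n=1$, we conclude that the Sylow $r$-subgroup $J_1$ lifts. By Gasch\"utz's theorem, $X$ splits over $Q$.

The complements are conjugate because $H^1(T,Q)=0$. As $C_Q(T)=1$, the Frattini argument shows that the normaliser of one of them complements $Q$ in $G_x$.
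\end{proof}

Let $\Sigma$ be $\PSL_{n+1}(q)$, $\mathrm P\Omega^+_{2n}(q)$ or $\PSL_{2n-1}(q)$ in cases (a), (b) or (c) respectively. Let $(P_1,P_2;P_{12})$ be the amalgam of the type-preserving subgroup of $\Aut(\Sigma)$. Put $O_i=O_r(P_i)$, $O=O_1O_2$, $Z_0=O_1\cap O_2$ and $W_i=O_i/Z_0$. The following facts can be read from the natural modules.
\begin{itemize}
\item $P_1\cong Q\rtimes\Lambda\cong P_2$, and $O/Z_0=W_1\times W_2$, where each $W_i$ has dimension $m$ over $\F_q$.
\item Commutation gives an $\F_q$-bilinear map $\beta:W_1\times W_2\to Z_0$ whose image generates $Z_0$. It is the pairing of a space with its dual in (a), the exterior product in (b), and the tensor product in (c).
\item $P_{12}=O\rtimes C^*$, where the Levi complement $C^*$ is faithful on $W_1\times W_2$ and induces $\GaL(W_1)$ on $W_1$. The centraliser of $W_1$ in $C^*$ induces the scalars on $W_2$ in (a) and (b), and induces $\GL(W_2)$ in (c).
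\end{itemize}
Let $D_1,D_2\trianglelefteq C^*$ be the copies of $D$ coming from $P_1$ and $P_2$. By Lemma~\ref{lem:split} there are embeddings $\theta_1:G_x\to P_1$ and $\theta_2:G_y\to P_2$. They map $X$ and $Y$ onto $O^{p'}(P_1)$ and $O^{p'}(P_2)$, and both map $G_{xy}$ into $P_{12}$, $S$ onto $O$, and $Z$ onto $Z_0$.

\begin{lem}\label{lem:QQ}
Both embeddings map $Q_x$ onto $O_1$ and $Q_y$ onto $O_2$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $\theta_1(Q_y)$. Modulo $Z_0$ it is the graph of a $D_1$-homomorphism $\psi:W_2\to W_1$, and $W_2\cong y\otimes(V/y)^*$. We show that $\psi=0$.

In (c), $D_1'=\SL_m(q)$ centralises $W_1$, so $\psi=0$. In (a) with $n\ge5$, the $D_1'$-modules $W_1=V/y$ and $W_2$ are irreducible and not isomorphic, so again $\psi=0$.

In the remaining cases $Q=\Lambda^2V^*$, $q>2$ and $W_1\cong y^*\otimes(V/y)^*$. Then $\psi$ is multiplication by some $\mu\in\F_q$ on $(V/y)^*$. If $\mu\ne0$, then $D_1$ acts trivially on $y\otimes y$, so $q=3$. But $Q_y$ is abelian, which gives $2\mu\,(v\wedge v')=0$ for all $v,v'$. This is a contradiction.
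\end{proof}

\begin{prop}\label{prop:gen}
The embeddings can be chosen to agree on $G_{xy}$. Hence $H$ is the core associated with $\Sigma$, and $|G_{xy}:H_{xy}|\le\frac12|\Out(\Sigma)|$.
\end{prop}

\begin{proof}
Consider the isomorphism $\alpha=\theta_2\theta_1^{-1}:\theta_1(G_{xy})\to\theta_2(G_{xy})$. It preserves $O_1$ and $O_2$, and we may compose it with conjugation by any element of $P_{12}$.

Each $\theta_i(G_{xy})$ induces on $W_1$ a group whose derived series ends in $\SL(W_1)$. So $\alpha$ is semilinear on $W_1$, and we may assume that it is trivial there. Then $\alpha(\beta(v,v'))=\beta(v,\alpha v')$. Since $\beta$ is non-degenerate and $\beta(\mu v,v')=\beta(v,\mu v')$, the map $\alpha$ is $\F_q$-linear on $W_2$. In (a) and (b) it also preserves the set $\{v':\beta(v,v')=0\}$ for each $v$, so it is a scalar on $W_2$. In every case we may now assume that $\alpha$ is trivial on $W_1\times W_2$, and hence on $Z_0$.

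As $C^*$ is faithful on $W_1\times W_2$, we have $\alpha(g)\in gO$ for all $g$. So $\alpha$ is an automorphism of a group $O\rtimes C$ with $D_1D_2\le C\le C^*$. We claim that
\begin{equation}\label{eq:van}
H^1(C,W_1)=H^1(C,W_2)=H^1(C,Z_0)=0,\qquad\mathrm{Hom}_C(W_1\times W_2,Z_0)=0.
\end{equation}

By inflation and restriction, $H^1(C,M)=0$ whenever some normal subgroup of $C$ has $H^0=H^1=0$ on $M$. This holds for $\GL_m(q)$ on its natural module and on the dual: use the centre if $q>2$, and Lemma~\ref{lem:mod} if $q=2$. That deals with $W_1$ and $W_2$, and with $Z_0$ in (c). In (b), $Z_0$ is the exterior square of a natural $D_1'$-module, and Lemma~\ref{lem:mod}(ii) applies since $q>2$. In (a), $Z_0=y$ is centralised by the perfect group $D_1'$, whose index in $D_1$ is prime to $r$. So $H^1(D_1,Z_0)=0$. Moreover $H^0(D_1,Z_0)=0$ if $q>2$, while $C=D_1$ if $q=2$.

For the last assertion of \eqref{eq:van}, note that in (a) and (b) the $D_1'$-module $Z_0$ has no composition factor in common with $W_1$ or $W_2$. In (c), $D_i'$ centralises $W_i$ and has no non-zero fixed vector in $Z_0$. This proves the claim.

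By \eqref{eq:van}, the complements $C$ and $\alpha(C)$ are conjugate under $O$. So we may assume that $\alpha$ is also trivial on $C$. Then $g\mapsto g^{-1}\alpha(g)$ is a $C$-homomorphism $O/Z_0\to Z_0$, and so it is trivial. Thus $\alpha=1$. The remaining statements follow from Lemma~\ref{lem:core}.
\end{proof}

\section{The case $G_x^{[2]}\ne1$}\label{sec:exc}

Here we treat cases (ii) and (iii) of Theorem~\ref{thm:Tr}.

\begin{lem}\label{lem:two}
In case {\rm(ii)}, $H$ is in row 7 and $|G_{xy}:H_{xy}|=2$.
\end{lem}

\begin{proof}
We have $n\ge5$. As $s=2$, the group $K_x$ induces only $U_y$ on $\Delta(y)$. So $G_x/Q=T$, where $Q=Q_x$. Put $E=G_x^{[2]}$. The elementary abelian group $Q/E$ has order at most $2^n$, and it has the non-trivial irreducible $T_0$-quotient $Q/Z$ of order $2^m$. Therefore $|E|=2$ and $Q/E\cong V$.

Squaring is a quadratic form on $V$ that is constant on non-zero vectors, so it vanishes. Thus $Q$ is elementary abelian, and $Q=E\times[Q,T]$ by Lemma~\ref{lem:mod}(ii). Since $X$ is perfect and $T$ has trivial Schur multiplier, $G_x=E\times X$. Now $T_0$ is perfect and $[V,T_0]=V$, so $X_0=G_{xy}'$. By symmetry $Y_0=X_0$.

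Hence $H_x=X$, $H_x^{[2]}=1$ and $|H_{xy}^{[1]}|=2$. Proposition~\ref{prop:gen} applies to $H$, in case (a).
\end{proof}

For the rest of the section assume case (iii). Then $q=2^f\ge8$ with $f$ odd. We shall construct Chevalley generators. The use of a torus to find root subgroups is a standard device in the recognition of groups of Lie type.

The group $K_x/Q_x$ embeds as a normal subgroup of $L_0/U\le\GaL_2(q)$. Suppose that it does not contain $\SL_2(q)$, so that $K_x$ is soluble. Consider the actions of $G_{xy}$ on the lines of $\Delta(x)$ through $y$ and on the lines of $\Delta(y)$ through $x$. Both have the soluble radical as kernel, and they are equivalent. This gives $s=2$, a contradiction. So $K_x/Q_x$ contains $\SL_2(q)$. By Lemma~\ref{lem:basic}(iii), $X_0$ acts on $U_y$ by scalars, and likewise $Y_0$ on $U_x$.

Put $B=SX_0Y_0$, $G_1=XB$ and $G_2=YB$. Then
\[
\SL(U_x)\times\SL(U_y)\le B/S\le\GL(U_x)\times\GL(U_y),
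\]
and each of $G_1/Q_x$ and $G_2/Q_y$ is the direct product of $\SL_3(q)$, $\SL_2(q)$ and a cyclic group of odd order. A Sylow $2$-subgroup $\bU$ of $B$ has order $q^{24}$. Write $\bB=N_B(\bU)=\bU\rtimes\bT$, where $\bT$ acts faithfully and diagonally on $U_x\times U_y$.

Let $M_1,\dots,M_4$ be the minimal parabolic subgroups of $G_1$ and $G_2$ over $\bB$. We number them so that $M_1,M_2$ come from $X$, $M_3,M_4$ come from $Y$, and $M_1,M_4\le B$.

\begin{lem}\label{lem:sp4}
Modulo its largest subgroup normal in both $M_2$ and $M_3$, the amalgam $(M_2,M_3;\bB)$ is that of $\Sp_4(q)$.
\end{lem}

\begin{proof}
By the Frattini argument, $N_{G_e}(\bU)$ contains an element interchanging $x$ and $y$. So $J=\langle M_2,N_{G_e}(\bU)\rangle$ acts symmetrically on a subtree $\Theta$ of valency $q+1$. The neighbours of a vertex $v$ in $\Theta$ form a line of $\Delta(v)$.

Apply Theorem~\ref{thm:rank2} to the group induced by $J$ on $\Theta$. Suppose that its edge kernel is trivial, or that $\Sigma=\PSL_3(q)$. Then only the identity fixes a ball of radius two in $\Theta$, so $G_x^{[2]}$ fixes $\Theta$ pointwise.

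Take a path $(x,y,z)$ in $\Theta$. On $\Delta(z)$ the group $G_x^{[2]}\le Q_y$ induces a group of transvections with centre $y$. This group is normalised by $K_y$, which is irreducible on the full group of such transvections. The full group fixes no point except $y$, so $G_x^{[2]}$ is trivial on $\Delta(z)$. By $2$-arc-transitivity $G_x^{[2]}=G_x^{[3]}\le G_y^{[2]}$. So $G_x^{[2]}=G_y^{[2]}=1$, a contradiction.

Thus $\Sigma=\Sp_4(q)$. As $f$ is odd, $\bU$ is a Sylow $2$-subgroup of $G_{xy}$. So the images of $M_2$ and $M_3$ contain the subgroups of the two parabolics generated by their $2$-elements. Hence they contain both coroot subgroups, and so the full parabolics of $\Sp_4(q)$. They contain nothing more, because they act linearly on the two lines.
\end{proof}

Let $\alpha_i:\bT\to\F_q^*$ describe the action of $\bT$ on $\bU/O_2(M_i)$. Let $h_1,h_2:\F_q^*\to\bT\cap X$ and $h_3,h_4:\F_q^*\to\bT\cap Y$ be the coroots given by the two groups $\SL_3(q)$. The structure of $G_1$ and $G_2$ determines $\alpha_i\circ h_j$ unless $\{i,j\}=\{2,3\}$, and Lemma~\ref{lem:sp4} determines the other two. After twisting the coordinates at $y$ by a field automorphism, these maps are given by the Cartan matrix of $\mathrm F_4$.

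This matrix has determinant one, and $|\bT|\le(q-1)^4$. So $\bT$ is identified with the split torus of $\mathrm F_4(q)$, and the $\alpha_i$ with the simple roots of its root system $\Phi$. Moreover $N_{M_i}(\bT)$ induces the simple reflection $s_i$ on $\bT$.

For $\Psi\subseteq\Phi$ let $\bT_\Psi$ be the intersection of the kernels of the members of $\Psi$. The group $\mathbb Z\Phi/\mathbb Z\Psi$ has only $2$- and $3$-torsion, and $q-1$ is prime to $6$. Hence
\begin{equation}\label{eq:span}
\text{a root is trivial on $\bT_\Psi$ if and only if it lies in the rational span of $\Psi$.}
\end{equation}
In particular, the positive roots define $24$ pairwise non-isomorphic irreducible $\F_2\bT$-modules, each of order $q$.

\begin{lem}\label{lem:roots}
The $\bT$-composition factors of $\bU$ are the positive roots, each occurring once.
\end{lem}

\begin{proof}
The simple roots occur. If $\gamma>0$ is not simple, choose $i$ such that $s_i\gamma$ has smaller height. By induction $s_i\gamma$ occurs in $\bU$. Since $s_i\gamma\ne\alpha_i$, it occurs in $O_2(M_i)$, which is normalised by $N_{M_i}(\bT)$. So $\gamma$ occurs. As $|\bU|=q^{24}$, there are no other factors.
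\end{proof}

By coprime action and \eqref{eq:span}, each $\bU_\gamma=C_{\bU}(\ker\gamma)$ has order $q$, and these groups generate $\bU$. Similarly $C_{M_i}(\ker\alpha_i)=L_i\times\ker\alpha_i$, with $\bU_{\alpha_i}\le L_i\cong\SL_2(q)$. The centraliser of $\bT_{\{\alpha_1,\alpha_2,\alpha_4\}}$ in $G_1$ is a complement to $Q_x$, namely $\langle L_1,L_2,L_4\rangle\bT$. The analogous statement holds for $G_2$.

Consequently $\langle L_i,L_j\rangle$ is $\SL_3(q)$ or $\SL_2(q)\times\SL_2(q)$, as prescribed by the diagram, unless $\{i,j\}=\{2,3\}$. For that pair, the groups $C_{\bU}(\bT_{\{\alpha_2,\alpha_3\}})L_i$ with $i=2,3$ map injectively into the amalgam of Lemma~\ref{lem:sp4}.

\begin{prop}\label{prop:f4}
The core $H$ is in row 10, and $|G_{xy}:H_{xy}|\le f$.
\end{prop}

\begin{proof}
Choose $\bT$-equivariant isomorphisms $x_{\alpha_i}:\F_q\to\bU_{\alpha_i}$. Let $n_i\in N_{L_i}(\bT)$ be the involution with $(n_ix_{\alpha_i}(1))^3=1$. The torus is transitive on these choices. So in each rank two configuration described above, the $x_{\alpha_i}$ and $n_i$ satisfy the standard Chevalley relations. No signs occur in characteristic two.

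We claim that there are equivariant isomorphisms $x_\gamma:\F_q\to\bU_\gamma$ for all $\gamma>0$ such that
\begin{equation}\label{eq:transport}
x_\gamma(c)^{n_i}=x_{s_i\gamma}(c)\qquad(\gamma\ne\alpha_i).
\end{equation}
If $s_i\gamma=\gamma$, then $n_i$ commutes with the action of $\bT$ on $\bU_\gamma$. It therefore acts as an element of $\F_q^*$ of order at most two, that is, trivially.

For the other instances, define $x_\gamma$ from \eqref{eq:transport} by induction on height. We must check that two reflections $s_i,s_j$ which both lower $\gamma$ give the same definition. Here $\{i,j\}\ne\{2,3\}$, since otherwise $\gamma$ would have pairing at least $3$ with the highest coroot of that subsystem. If $\gamma$ is in the span of $\alpha_i$ and $\alpha_j$, the check takes place in $\SL_3(q)$. Otherwise the two reduced words for the longest element of $\langle s_i,s_j\rangle$ give descending paths of positive roots from $\gamma$ to the same root. Induction and the braid relation between $n_i$ and $n_j$ then finish the check. This proves the claim.

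Let $\gamma\ne\gamma'$ be positive roots, and let $\Psi^+$ be the set of positive roots in their span. The Weyl chambers on which $\Psi^+$ is positive form a convex set. This set contains the fundamental chamber, and also a chamber with a face of codimension two orthogonal to $\Psi^+$. A minimal gallery between them gives a sequence of simple reflections that carries $\Psi^+$ to the positive roots of a standard rank two subsystem, keeping it positive at every step. By \eqref{eq:transport}, $x_\gamma$ and $x_{\gamma'}$ satisfy Chevalley's commutator formula.

Comparing orders, we obtain an isomorphism from the Borel subgroup of $\mathrm F_4(q)$ onto $\bB$ that respects $\bT$ and all the $x_\gamma$. The Levi complement of $G_1$ is generated by $\bT$ and the $x_{\alpha_i}(c)$ and $n_i$ with $i\ne3$. These satisfy the standard relations, and by \eqref{eq:transport} and the commutator formula they act on $Q_x$ in the standard way. So the isomorphism extends to $G_1$, and similarly to $G_2$. The two extensions agree on $B=\langle\bB,n_1,n_4\rangle$. Hence $(G_1,G_2;B)$ is the amalgam of row 10, and $B=H_{xy}$ by Lemma~\ref{lem:core}.

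Finally, $G_{xy}=B\,N_{G_{xy}}(\bU)$. A subgroup of index at most $f$ in $N_{G_{xy}}(\bU)$ acts on $\Theta$ inside the amalgam of $\Sp_4(q)$. That subgroup is linear on $U_x$ and on $U_y$. It lies in $B$, because $|\bT|=(q-1)^4$ gives $B/S=\GL(U_x)\times\GL(U_y)$.
\end{proof}

\section{Normalisers and enumeration}\label{sec:norm}

\begin{lem}\label{lem:norm1}
Rows 1--3 occur, $\Omega$ is as listed, and $N$ has trivial edge kernel.
\end{lem}

\begin{proof}
In all three rows $X\cong Y\cong T$. By Lemma~\ref{lem:core}, $N_{xy}$ embeds in $A_0\times A_0$. In row 1 this bound is attained by the lift of $A\wr\C_2$ acting on $K_{p,p}$.

In rows 2 and 3 the two components must agree on $T_0$, on which $A_0$ is faithful. So $|N_{xy}|\le|A_0|$. This bound is attained by the amalgams $(A,A_0\times\C_2;A_0)$ and $(A,\Aut(T_0);A_0)$ respectively. In each case $\Omega\cong N_e/H_{xy}$.
\end{proof}

\begin{lem}\label{lem:norm2}
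Let $p\ne7,13$. If $Z\ne1$ and $G$ does not have collineation type, then $H$ is in one of rows 4--10. These rows occur, and $\Omega$ is as listed.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}, $T$ is linear. If $n=2$, apply Theorem~\ref{thm:rank2}. If $n\ge3$, apply Proposition~\ref{prop:gen} when $G_x^{[2]}=1$. Otherwise apply Theorem~\ref{thm:Tr}, with Lemma~\ref{lem:two} and Proposition~\ref{prop:f4}. In each case $H$ is in the table, and $|G_{xy}:H_{xy}|$ is at most half the order of the group in the fourth column. For a given $T$, these rows are distinguished by $|O_r(H_x)|$.

Now let $H$ be any of these cores. It has non-trivial edge kernel. If $q=2$, then $U_x\not\cong U_y$ as $H_{xy}$-modules, so $N$ does not have collineation type. The preceding bound therefore applies to $N$. Outside row 7 it is attained by the lift of $\Aut(\Sigma)$.

In row 7, $H_{xy}$ has a central involution $z$. The identity on $H_x$ and conjugation by $z$ on $H_y$ together define a non-trivial automorphism of $H$. It is induced by an element of $N_{xy}$, and this element is not in $H$ because $H_x$ has trivial centre. So $|\Omega|=4$. The graph automorphism gives an involution outside $\Omega^+$, whence $\Omega\cong\C_2\times\C_2$.
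\end{proof}

\begin{lem}\label{lem:count}
The last column of Table~\ref{tab} gives the number of conjugacy classes of subgroups $J\le\Omega$ with $J\not\le\Omega^+$.
\end{lem}

\begin{proof}
\emph{Row 1.} The group $J_0=J\cap\C_a^2$ is invariant under the interchange of coordinates. For a given $J_0$, the classes correspond to $H^1(\C_2,\C_a^2/J_0)$. This is isomorphic to the Tate group $\widehat H^0(\C_2,J_0)$, since $\C_a^2$ is an induced module.

By Goursat's lemma, the groups $J_0$ correspond to triples $(j,i,\sigma)$, where $j\mid i\mid a$ and $\sigma$ is a unit modulo $i/j$ with $\sigma^2=1$. The corresponding Tate group is $\ker(\sigma-1)/\operatorname{im}(\sigma+1)$, computed on $\mathbb Z/(i/j)$. The total is thus multiplicative in $a$.

Let $a=\ell^b$ and $i/j=\ell^c$; there are $b-c+1$ such pairs $(j,i)$. For odd $\ell$, the sum over $\sigma$ of the orders of the Tate groups is $1$ if $c=0$, and $2$ otherwise. The total is $(b+1)^2$. For $\ell=2$ the sum is $1,2,4$ for $c=0,1,2$, and $6$ for $c\ge3$. For $b\geq1$ the total is
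\[
(b+1)+2b+4(b-1)+3(b-1)(b-2)=3b^2-2b+3.
\]

\emph{Rows 2, 3 and 7.} In $\C_a\times\C_2$ there are $\gcd(2,d)$ subgroups $J\not\le\C_a$ with $|\C_a:J\cap\C_a|=d$. This gives $u(a)$ in all, and $u(1)=1$, $u(2)=3$.

\emph{Row 4.} Here $\Omega=\C_3\rtimes(\C_f\times\C_2)$ with $f=2^k$. There are $u(f)=2k+1$ choices for the image of $J$ in $\C_f\times\C_2$, and two for $J\cap\C_3$. Each pair of choices gives one class, by Sylow's theorem.

\emph{Rows 5 and 10.} Here $\Omega=\C_{2f}$, and the number of subgroups is the number of odd divisors of $f$.

\emph{Rows 6, 8 and 9.} Here $\Omega=\C_d\rtimes(\C_f\times\C_2)$, where $d$ is the greatest common divisor shown in the table, $f$ is odd and $\C_2$ inverts $\C_d$. The image of $J$ is $\C_{f'}\times\C_2$ for one of the $k+1$ divisors $f'$ of $f$. If $|\C_d:J\cap\C_d|=d'$, there are $|H^1(\C_{f'}\times\C_2,\C_{d'})|=\gcd(2,d')$ classes. Summing over $f'$ and $d'$ gives $(k+1)u(d)$.
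\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:triv}]
The first assertion follows from Lemmas~\ref{lem:prod}, \ref{lem:faith} and \ref{lem:norm1}. By Lemmas~\ref{lem:core} and \ref{lem:count}, the groups $\C_7$, $\Alt(7)$ and $\SL_3(2)$ contribute $16+10+2=28$ classes. The groups $\C_{13}$, $\Alt(13)$ and $\SL_3(3)$ contribute $44+7+2=53$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z=1$, apply Theorem~\ref{thm:triv}. If $Z\ne1$ and $G$ has collineation type, Theorem~\ref{thm:IS} gives (ii). Otherwise Lemma~\ref{lem:norm2} gives (i). The two alternatives exclude each other, since a group with core in the table either has trivial edge kernel or does not have collineation type. The assertions about $\Omega$ are Lemmas~\ref{lem:core}, \ref{lem:norm1}, \ref{lem:norm2} and \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
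We add the entries of the last column over all $T$. The cyclic group contributes $w(p-1)$. For $p\ge11$ the alternating group contributes $w(2)+u(2)=7$. Each of $\PSL_2(11)$, $\M_{11}$ and $\M_{23}$ contributes $3$. The amalgams of $\mathrm J_4$ and the Baby Monster add $2$ when $p=31$. Together these terms give $w(p-1)+\delta(p)$.

It remains to consider $T=\SL_n(q)$, for which $a=n^k$. If $n=2$, the contribution is
\[
w(2^k)+(2k+1)+(4k+2)+1=3k^2+4k+7.
\]
If $q=2$, rows 1, 2, 7 and 8 and the amalgam of $\mathrm O_{2n}^+(2)$ give $1+1+3+1+1=7$. If $n\ge3$ and $q>2$, rows 1 and 2 give $(k+1)^2+(k+1)$, and rows 6 and 8--10 give the other terms of $\lambda(n,q)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Be} G. W. Bell, On the cohomology of the finite special linear groups I, II, \emph{J. Algebra} 54 (1978), 216--238, 239--259.
\bibitem{DS} A. Delgado and B. Stellmacher, Weak $(B,N)$-pairs of rank 2, in \emph{Groups and Graphs: New Results and Methods}, DMV Seminar 6, Birkh\"auser, 1985.
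\bibitem{DM} D. \v Z. Djokovi\'c and G. L. Miller, Regular groups of automorphisms of cubic graphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 195--230.
\bibitem{Ga} A. Gardiner, Arc transitivity in graphs, \emph{Quart. J. Math. Oxford} 24 (1973), 399--407.
\bibitem{Go} D. M. Goldschmidt, Automorphisms of trivalent graphs, \emph{Ann. of Math.} 111 (1980), 377--406.
\bibitem{GHX} S.-T. Guo, H. Hou and Y. Xu, A note on solvable vertex stabilizers of $s$-transitive graphs of prime valency, \emph{Czechoslovak Math. J.} 65 (2015), 781--785.
\bibitem{GLH} S. Guo, Y. Li and X. Hua, $(G,s)$-transitive graphs of valency 7, \emph{Algebra Colloq.} 23 (2016), 493--500.
\bibitem{IS} A. A. Ivanov and S. V. Shpectorov, Amalgams determined by locally projective actions, \emph{Nagoya Math. J.} 176 (2004), 19--98.
\bibitem{JP} W. Jones and B. Parshall, On the 1-cohomology of finite groups of Lie type, in \emph{Proceedings of the Conference on Finite Groups (Park City, 1975)}, Academic Press, 1976, 313--328.
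\bibitem{LL} J. J. Li and Z. P. Lu, Symmetric graphs of prime valency with a transitive simple group, arXiv:2103.16870.
\bibitem{MS} U. Meierfrankenfeld and B. Stellmacher, The general FF-module theorem, \emph{J. Algebra} 351 (2012), 1--63.
\bibitem{Mo} G. L. Morgan, On vertex stabilisers in symmetric quintic graphs, arXiv:1209.5248.
\bibitem{Tr} V. I. Trofimov, Vertex stabilizers of locally projective groups of automorphisms of graphs: a summary, in \emph{Groups, Combinatorics and Geometry (Durham, 2001)}, World Scientific, 2003, 313--326, and the papers summarised there.
\bibitem{W1} R. Weiss, An application of $p$-factorization methods to symmetric graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 43--48.
\bibitem{W2} R. Weiss, Groups with a $(B,N)$-pair and locally transitive graphs, \emph{Nagoya Math. J.} 74 (1979), 1--21.
\end{thebibliography}

\end{document}
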